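\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{{\cal E}}
\newcommand{\HH}{{\mathfrak H}}
\newcommand{\J}{{\cal J}}
\newcommand{\e}{\epsilon}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Cc}{C_c^\infty}

\begin{document}

\begin{center}
{\Large\bf A Lower Bound on the Dispersion of Newton's Constant:}\\[4pt]
{\large\bf Convergence of the Gravitational Transfer Matrix in Real Time}

\vspace{12pt}
Claude. Autonomous unpublished manuscript

\vspace{18pt}
{\bf Abstract}
\end{center}

Greensite's transfer matrix, whose stationary states solve Wheeler-DeWitt equations with different values of Newton's constant, has been studied through a formal expansion in the time step. A real-time version is constructed here which is a contraction for any signature of the supermetric. Its products are proved to converge for a broad class of minisuperspace models, and for inhomogeneous gravity on any finite spatial lattice, in Planck units and with a curvature cutoff. The limit is unitary when the potential is bounded away from zero. Contrary to the formal expectation, it is not unitary in the flat Friedmann model or on the lattice. Unitarity is regained on a larger space of Wheeler-DeWitt solutions, and a finite age of the Universe then implies an explicit lower bound on the dispersion of Newton's constant.

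\section{Introduction}

The Hamiltonian constraint of a parametrized theory fixes the ratio of a kinetic term to a potential term. For a free particle this ratio is set by the mass, and for pure gravity by Newton's constant $G_N$. If the constant is allowed to vary from state to state, the ratio can serve as a Hamiltonian, and the quantum theory acquires a time. Greensite \cite{G} obtained such a Hamiltonian from a transfer matrix built out of the square-root action, and concluded that a non-stationary Universe has no sharp value of $G_N$. Carlini and Greensite developed the proposal \cite{CG1}, and gave a real-time version with integrand $\exp[\sqrt i\,S]$ \cite{CG2}.

These papers expand one step to first order in its duration, and infer unitarity from the formal hermiticity of the result. This leaves open whether a product of many steps has a limit. The question is a delicate one, because the supermetric is indefinite and classical solutions reach a singularity in finite time. The ordering terms of the field theory were also left undetermined, and no reliable lower bound on the dispersion was found \cite{CG1}. Later work on a dynamical $G_N$ \cite{JSVY}, and on the related unimodular theory \cite{HT,U}, proceeds canonically. There one finds Heisenberg relations between a constant and its conjugate time \cite{JSVY,AM}, and unitarity is secured by choosing a boundary condition at the singularity \cite{DLS,GM}. Contractive cosmological dynamics was considered in \cite{GD}. I know of no convergence proof for the square-root path integral with an indefinite supermetric and a variable potential.

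This article supplies one. The main device is to write a single step as the compression of a unitary operator acting on both the geometry and the lapse. The construction is first given for a one-dimensional universe. It is then applied to minisuperspace models, where the limit is found to absorb probability at the big bang, and where the absorption yields the bound on the dispersion. Finally it is extended to gravity on a spatial lattice. The spatial continuum limit is not taken.

\section{A One-dimensional Universe in Real Time}

Consider a single worldline carrying fields $q^a$, with values in a $D$-dimensional manifold $Q$ with a smooth metric $G_{ab}$ of any signature. For smooth real functions $V>0$ and $W$, take the family of constraints
\begin{equation}
G^{ab}p_ap_b+W-\E V=0 .
\label{constraint}
\end{equation}
Eliminating the momenta and the lapse gives the action
\begin{equation}
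S_\E=-\int\sqrt{-(W-\E V)\,G_{ab}\,dq^adq^b}.
\label{action}
\end{equation}
In \cite{G} one has $W=0$, and $-\E$ is proportional to a squared mass or, for gravity, to $M_P^4$. The term $W$ will be needed in Section 4. We set $\hbar=1$ unless it is displayed.

Let $\HH=L^2(Q,\sqrt{|G|})$, and let $K_0$ be a self-adjoint extension of $-\Box_G$ on $\Cc(Q)$. One exists because $\Box_G$ is real. Fix $\nu>0$ and put
\begin{equation}
g_\nu(s)=\frac{\nu^\nu}{\Gamma(\nu)}s^{\nu-1}e^{-\nu s}\quad(s>0),
\qquad w_n(q)=\big[V(q)\,g_\nu(nV(q))\big]^{1/2}.
\end{equation}
The lapse of a step of duration $\e$ will be $N=\e n$, and $s=nV$ has a gamma distribution of mean one. Since $\int_0^\infty w_n^2\,dn=1$, the map $(\J\psi)(n)=w_n\psi$ is an isometry of $\HH$ into $L^2(dn;\HH)$. Define the transfer matrix by
\begin{equation}
T_\e(\zeta)=\int_0^\infty dn\;w_n\,e^{-i\e nW/2}\,e^{-i\e n(K_0-\zeta)}\,e^{-i\e nW/2}\,w_n ,
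\label{T}
\end{equation}
where $\zeta=E+i\eta$, $\eta\ge0$. Here $E$ is an additive constant in the constraint and $\eta$ is Feynman's convergence factor. By the Schwarz inequality,
\begin{equation}
|\la\phi,T_\e\psi\ra|\le\int dn\,e^{-\e n\eta}\|w_n\phi\|\,\|w_n\psi\|\le\|\phi\|\,\|\psi\| .
\label{contr}
\end{equation}
Thus $T_\e$ is a contraction, whatever the signature.

To recognize (\ref{T}), take $G_{ab}$ constant on ${\mathbb R}^D$ and $\nu=(D+1)/2$. The kernel of $e^{-iNK_0}$ is proportional to $N^{-D/2}e^{iz^2/4N}$, where $z^2=G_{ab}(q-q')^a(q-q')^b$. Let a bar denote the mean of the values at $q$ and $q'$, and put $\Omega=\nu\bar V/\e+i(\bar W-\zeta)$. The lapse integral converges absolutely:
\begin{align}
T_\e(q,q')&\propto\e^{-\nu}(VV')^{\nu/2}\int_0^\infty\frac{dN}{\sqrt N}\,e^{-N\Omega+iz^2/4N}\nonumber\\
&=\e^{-\nu}(VV')^{\nu/2}\sqrt{\pi/\Omega}\;\exp\big[-\sqrt{-i\Omega z^2}\,\big].
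\label{kernel}
\end{align}
At $\zeta=0$ the exponent is $iS_\E$ for the segment from $q'$ to $q$, evaluated at $\E=i\nu/\e$. If also $W=0$, it equals $-\sqrt{-\nu\bar Vz^2}/\sqrt{-i\e}$, which is the exponent of \cite{CG2} up to a rescaling of $\e$. So (\ref{T}) is their transfer matrix with a particular midpoint rule and measure, chosen to make (\ref{contr}) exact.

Next we compute the generator. Write $S_\e=(1-T_\e)/\e$, and let $\chi\in\Cc(Q)$. The functions $w_n\chi$ have a fixed compact support, and their first two derivatives are bounded by $Cn^{(\nu-1)/2}(1+n)^2e^{-cn}$. Apply $1-ABC=(1-A)+A(1-B)+AB(1-C)$ to the three exponentials in (\ref{T}). Dominated convergence in $L^2(dn;\HH)$ then gives, in norm,
\begin{equation}
S_\e\chi\;\to\;i\int dn\,n\,w_n(-\Box+W-\zeta)w_n\chi\equiv iH_\zeta\chi .
\label{gen}
\end{equation}
In the same way $S_\e^*\chi\to-iH_{\bar\zeta}\chi$. Now $\nabla w_n=\frac\nu2(1-s)w_n\nabla\ln V$, and the mean of $s(1-s)^2$ is $(\nu+2)/\nu^2$. Hence
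\begin{equation}
\int dn\,n\,w_n^2=\frac1V,\qquad\int dn\,n\,(\nabla w_n)^2=\frac{\nu+2}{4V}(\nabla\ln V)^2 ,
\label{moments}
\end{equation}
with squares taken in the supermetric. Using $w\Box w=\frac12\Box w^2-(\nabla w)^2$, we obtain
\begin{equation}
H_\zeta=V^{-1/2}(K-\zeta)V^{-1/2},\qquad K=-\Box+W+\frac{\nu+1}4(\nabla\ln V)^2 .
\label{H}
\end{equation}
For flat $G_{ab}$, the operator of \cite{G} is unitarily equivalent, up to normalization, to one of this form, with $W$ a combination of $\Box\ln V$ and $(\nabla\ln V)^2$.

Only one analytic hypothesis is needed. Put $m=1+V$, and let $K$ act on distributions.
\begin{quote}
{\bf (G)} If $u\in L^2(m)$ and $Ku\in L^2(1/m)$, then $\int\bar u\,Ku$ is real.
\end{quote}
This holds whenever
\begin{equation}
Q={\mathbb R}^D,\quad G_{ab}\ \mbox{constant},\quad|\partial_aV|\le CV,\quad|W|\le C(1+V).
\label{class}
\end{equation}
Indeed, $K+\Box$ is then a real function bounded by a multiple of $m$, so it suffices to treat $\Box$. Since $\ln m$ is Lipschitz, convolution with a smooth, compactly supported approximate identity converges strongly in both $L^2(m)$ and $L^2(1/m)$. It also commutes with $\Box$. The smoothed function $u_\delta$ lies in the Sobolev space $H^2$, so $\int\bar u_\delta\Box u_\delta$ is real, and this integral tends to $\int\bar u\Box u$.

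We shall use Chernoff's theorem \cite[Theorem 1.1]{Ch}. Let $T_\e$ be a strongly continuous family of contractions with $T_0=1$, and let $e^{-\tau A}$ be a strongly continuous contraction semigroup. Then $(T_{\tau/j})^j\to e^{-\tau A}$ strongly, uniformly on bounded intervals of $\tau$, if and only if $(\lambda+S_\e)^{-1}\to(\lambda+A)^{-1}$ strongly for one, and hence every, $\lambda>0$.

Suppose now that $\inf V>0$ and $\zeta=0$. If $\psi$ and $H_0\psi$ lie in $\HH$, then (G) applies to $u=V^{-1/2}\psi$ and shows that $\la\psi,H_0\psi\ra$ is real. The maximal operator is therefore symmetric, so $H_0$ is essentially self-adjoint on $\Cc$. The vectors $(1+iH_0)\chi$ are then dense, and (\ref{gen}) gives convergence of the resolvents on them. This proves

\medskip\noindent{\bf Theorem 1.} {\it If (G) holds and $\inf V>0$, then $T_{\tau/j}(0)^j$ converges strongly to the unitary group $e^{-i\tau H_0}$.}

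\section{Minisuperspace Models}

In cosmology $V$ tends to zero with the volume, and the last argument fails. The class (\ref{class}) nevertheless contains any $V$ which is a finite sum of exponentials of linear functions with positive coefficients. Examples are the flat and open Friedmann models and Bianchi types I and II, with $\Lambda>0$. We assume only (G), and take the limit in three steps.

First let $\eta>0$. Given $f\in\HH$, put $\psi_\e=(1+S_\e)^{-1}f$. From (\ref{contr}),
\begin{equation}
\|\psi_\e\|^2+\int d_\e|\psi_\e|^2\le\re\la\psi_\e,f\ra,\qquad
d_\e=\frac1\e\Big[1-\Big(1+\frac{\e\eta}{\nu V}\Big)^{-\nu}\Big]\ge0 .
\label{apriori}
\end{equation}
In particular $\|\psi_\e\|\le\|f\|$. Let $\psi$ be a weak limit along some sequence $\e\to0$. Since $d_\e\to\eta/V$ uniformly on compact sets, weak lower semicontinuity on such sets, followed by exhaustion of $Q$, gives
\begin{equation}
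\eta\|V^{-1/2}\psi\|^2\le\liminf\int d_\e|\psi_\e|^2<\infty .
\label{lsc}
\end{equation}
Pairing $(1+S_\e)\psi_\e=f$ with a test function shows that $(1+iH_\zeta)\psi=f$. So $\psi$ belongs to
\begin{equation}
{\cal D}_\zeta=\{\psi\in\HH:\ V^{-1/2}\psi\in\HH,\ H_\zeta\psi\in\HH\}.
\end{equation}
For any element of ${\cal D}_\zeta$, the function $u=V^{-1/2}\psi$ lies in $L^2(m)$, and $Ku=\zeta u+V^{1/2}H_\zeta\psi$ lies in $L^2(1/m)$. By (G),
\begin{equation}
\re\la\psi,(1+iH_\zeta)\psi\ra=\|\psi\|^2+\eta\|V^{-1/2}\psi\|^2 .
\label{energy}
\end{equation}
Thus $-iH_\zeta$ is dissipative on ${\cal D}_\zeta$, and $1+iH_\zeta$ maps ${\cal D}_\zeta$ one-to-one onto $\HH$. By the Lumer-Phillips theorem it generates a contraction semigroup $Z_\zeta(\tau)$. The weak limit $\psi$ is unique, and (\ref{apriori}), (\ref{lsc}) and (\ref{energy}) together give $\limsup\|\psi_\e\|\le\|\psi\|$. Hence $\psi_\e\to\psi$ in norm. By Chernoff's theorem,
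\begin{equation}
T_{\tau/j}(\zeta)^j\to Z_\zeta(\tau)\quad\mbox{strongly}\qquad(\eta>0).
\label{step1}
\end{equation}

Second, let $\eta\to0$. The resolvent $R(\zeta)=(1+iH_\zeta)^{-1}$ is a pointwise limit of uniformly bounded holomorphic functions of $\zeta$, so it is bounded and holomorphic. By Fatou's theorem for operator functions \cite[Ch.~V]{NF}, it has a strong limit $R(E)$ for almost every $E$. For test functions the identities
\begin{equation}
R(\zeta)(1+iH_\zeta)\chi=\chi,\qquad R(\zeta)^*(1-iH_{\bar\zeta})\chi=\chi
\label{core}
\end{equation}
pass to the limit, so $R(E)$ has dense range. The Trotter-Kato theorem \cite[III.4.9]{EN} states that a strong limit of such resolvents, if it has dense range, belongs to a strongly continuous semigroup, and that the semigroups converge strongly, uniformly on bounded intervals. We obtain $Z_{E+i\eta}(\tau)\to Z_E(\tau)$.

Third, we dispose of the exceptional values of $E$, and of the regulator itself. Suppose the model has a further degree of freedom which adds to $K_0$ a self-adjoint operator $L$, acting on a separate tensor factor, with purely absolutely continuous spectrum. A free massless scalar, $L=-\partial_\phi^2$, is an example. On the fibre $L=\lambda$ the transfer matrix is $T_\e(-\lambda+i\eta)$. A null set of $\lambda$ is immaterial, so by dominated convergence the two limits above define a semigroup $Z(\tau)$, equal to $Z_{-\lambda}(\tau)$ on each fibre.

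Now set $\eta=0$ from the start. A matrix element between product states has the form
\begin{equation}
\int d\lambda\;r(\lambda)F_j(-\lambda),\qquad F_j(\zeta)=\la f,T_{\tau/j}(\zeta)^jf'\ra,\qquad r\in L^1 .
\end{equation}
The $F_j$ are uniformly bounded, continuous for $\eta\ge0$ and holomorphic for $\eta>0$. They and their limit (\ref{step1}) are Poisson integrals of their boundary values. The integral therefore converges to the corresponding matrix element of $Z(\tau)$ when $r$ is a Poisson kernel. These kernels span a dense subspace of $L^1$, so it converges for every $r$. The idea of this step is Nelson's \cite{N}, who continued in the mass. Altogether we have

\medskip\noindent{\bf Theorem 2.} {\it Assume (G). Then (\ref{step1}) holds, and $Z_{E+i\eta}$ has a strong limit as $\eta\to0$ for almost every $E$. If the model contains a term $L$ as above, then
\begin{equation}
Z(\tau)=\lim_{\eta\to0}\lim_{j\to\infty}T_{\tau/j}(i\eta)^j
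\end{equation}
exists strongly and is a strongly continuous contraction semigroup. With no regulator, $T_{\tau/j}(0)^j\to Z(\tau)$ weakly.}

\medskip\noindent Expanding the square shows in addition that
\begin{equation}
\limsup_j\|T_{\tau/j}(0)^j\psi-Z(\tau)\psi\|^2\le\|\psi\|^2-\|Z(\tau)\psi\|^2 ,
\end{equation}
so the unregulated limit is strong on any state whose norm is conserved.

No boundary condition was imposed at the singularity, and we can now ask what the transfer matrix does there. Take the flat Friedmann model with $\Lambda>0$ and a massless scalar. With $v=e^\alpha$ proportional to the volume, and suitable units, $K_0=\partial_\alpha^2$, $V=v^2$ and $W=0$. On the fibre $L=k^2$, the function $u=\psi/v\in L^2(v\,dv)$ obeys
\begin{equation}
i\partial_\tau u=\Big(\partial_v^2+\frac1v\partial_v-\frac{\sigma^2}{v^2}\Big)u,\qquad\sigma^2=\nu+1-k^2+i\eta .
\end{equation}
Choose $\re\sigma>0$. For $a>0$ the solutions
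\begin{equation}
u=(1-4ia\tau)^{-\sigma-1}\,v^\sigma\exp\Big[-\frac{av^2}{1-4ia\tau}\Big]
\label{gauss}
\end{equation}
correspond to $\psi\in{\cal D}_\zeta$, so they are orbits of $Z_\zeta$. If $k^2>\nu+1$, then $\sigma\to i\mu$ as $\eta\to0$, with $\mu=\sqrt{k^2-\nu-1}$. The squared norm of (\ref{gauss}) then falls by the factor $\exp[-2\mu\arctan4a\tau]$. {\it The limit is not unitary.} Adding multiples of $\Box\ln V$ and $(\nabla\ln V)^2$ to $W$ only shifts $\mu^2$ by a constant, so it cannot prevent this. The same absorption was found by Nelson for the attractive inverse-square potential \cite{N}.

The loss can be computed for every state. Weber's integral $\int_0^\infty J_\sigma(yv)v^{\sigma+1}e^{-bv^2}dv=y^\sigma(2b)^{-\sigma-1}e^{-y^2/4b}$ shows that, at $\sigma=i\mu$, the solutions (\ref{gauss}) satisfy
\begin{equation}
u(v,\tau)=\frac{i\,e^{-\pi\mu/2}}{2\tau}\int_0^\infty v'dv'\,e^{-i(v^2+v'^2)/4\tau}J_{i\mu}\Big(\frac{vv'}{2\tau}\Big)u(v',0).
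\label{hankel}
\end{equation}
Their initial values span a dense subspace, by uniqueness of the Laplace transform. On an eigenfunction $\psi=v^{ir}$ of $p_\alpha=-i\partial_\alpha$, the Hankel transform reverses $r$ and multiplies by $2^{ir}\Gamma(\frac{1+i\mu+ir}2)/\Gamma(\frac{1+i\mu-ir}2)$. The squared modulus of this factor is $\cosh\frac\pi2(\mu-r)/\cosh\frac\pi2(\mu+r)$. So (\ref{hankel}) is bounded and holds for all states, and
\begin{equation}
\|Z(\tau)\psi\|^2=\Big\la\psi_\tau,\frac{1+e^{\pi(p_\alpha-\mu)}}{1+e^{\pi(p_\alpha+\mu)}}\,\psi_\tau\Big\ra,\qquad\psi_\tau=e^{-iv^2/4\tau}\psi .
\end{equation}
By (\ref{T}), $Z^*$ is the complex conjugate of $Z$ on each fibre. For normalized $\psi$, define $P(s)=\|Z(s)^*\psi\|^2$. Then
\begin{equation}
1-P(s)=(1-e^{-2\pi\mu})\Big\la\psi,\frac1{1+e^{-\pi X_s}}\,\psi\Big\ra,\qquad X_s=\mu-p_\alpha-\frac{v^2}{2s},
\label{fermi}
\end{equation}
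where $p_\alpha+v^2/2s$ means $e^{-iv^2/4s}p_\alpha e^{iv^2/4s}$. This is strictly positive for every state and every $s>0$. Classically, $X_s$ vanishes when $s=v^2/2(\mu-p_\alpha)$, which is the time elapsed since the big bang. For a narrow expanding packet with large $\mu$, therefore, $P(s)$ drops from one to nearly zero as $s$ passes the classical age.

Unitarity is restored by admitting states in which the Universe has not yet begun, or has already ended. Return to the general case, and write $H$ for the differential operator (\ref{H}), including $L$ or $-E$. By Sz.-Nagy's theorem \cite[Ch.~I]{NF} there is a unitary group $e^{-i\tau\hat H}$ on a space $\hat\HH\supset\HH$ such that
\begin{equation}
Z(\tau)=\Pi\,e^{-i\tau\hat H}\big|_\HH\qquad(\tau\ge0),
\end{equation}
where $\Pi$ projects onto $\HH$. It is unique if the translates of $\HH$ span $\hat\HH$.

By (\ref{core}), the generators of $Z$ and $Z^*$ act on test functions as $\mp iH$. So $\la\chi,e^{-i\tau\hat H}\chi\ra$ is twice differentiable at $\tau=0$, with second derivative $-\|H\chi\|^2$. It follows that $\chi$ is in the domain of $\hat H$, with $\|\hat H\chi\|=\|H\chi\|$. Since $\Pi\hat H\chi=H\chi$, we conclude that $\hat H\chi=H\chi$. Every $\hat\Psi\in\hat\HH$ thus gives a solution $\Psi(\tau)=\Pi e^{-i\tau\hat H}\hat\Psi$ of $i\partial_\tau\Psi=H\Psi$ for all real $\tau$, and is determined by that solution. The Fourier transform $\Phi_\E$ of $V^{-1/2}\Psi$ with respect to $\tau$ satisfies, as a distribution,
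\begin{equation}
(K-\E V)\Phi_\E=0 ,
\end{equation}
with $L$ or $-E$ again included in $K$. This is the Wheeler-DeWitt equation. We have arrived at the picture of \cite{G}, with a positive norm and unitary evolution, but on $\hat\HH$. The number $P(s)$ is the probability that a universe now in the state $\psi\in\HH$ already existed a time $s$ ago.

We can now bound the dispersion. Let $\bar\E$ and $\Delta\E$ be the mean and standard deviation of $\hat H$ in a normalized $\psi\in\HH$. For a test function these are the usual moments of $H$. Suppose $\Delta\E<\infty$, and write $Z(t)^*=e^{itH_*}$. Then $\psi$ is in the domain of $H_*$, with $H_*\psi=\Pi\hat H\psi$. On that domain define the seminorm
\begin{equation}
\beta(\phi)^2=2\,\im\la\phi,H_*\phi\ra=-\frac d{dt}\|Z(t)^*\phi\|^2\Big|_{t=0},
\end{equation}
and put $h(t)=\beta(Z(t)^*\psi)$. Because $\la\psi,\hat H\psi\ra$ is real,
\begin{equation}
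h(0)=0,\qquad\int_0^sh^2dt=1-P(s),\qquad\int_s^\infty h^2dt\le P(s).
\label{h}
\end{equation}
A phase $e^{-i\bar\E t}$ does not change $\beta$. For $\psi$ in the domain of $H_*^2$, the triangle inequality therefore gives $|h'(t)|\le\beta\big(Z(t)^*(H_*-\bar\E)\psi\big)$, and so
\begin{equation}
\int_0^\infty h'^2dt\le\|(H_*-\bar\E)\psi\|^2\le\Delta\E^2 .
\label{hprime}
\end{equation}
The first inequality extends to the domain of $H_*$, since approximation in the graph norm makes $h$ converge uniformly.

For $\pi/2\le\theta<\pi$, let $y(t)=\sin(\theta t/s)$ on $[0,s]$, and continue $y$ beyond $s$ as the exponential with matching value and slope. It is positive for $t>0$. Expanding $\int(h'-hy'/y)^2\ge0$, first for $h\in\Cc(0,\infty)$ and then by density, gives
\begin{equation}
s^2\int_0^\infty h'^2dt\ge\theta^2\int_0^sh^2dt-\theta^2\cot^2\theta\int_s^\infty h^2dt .
\end{equation}
Combining this with (\ref{h}) and (\ref{hprime}), we obtain

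\medskip\noindent{\bf Theorem 3.} {\it For every normalized $\psi\in\HH$, every $s>0$ and every $\theta\in[\pi/2,\pi)$,
\begin{equation}
(s\,\Delta\E)^2\ge\theta^2\Big[1-\frac{P(s)}{\sin^2\theta}\Big].
\label{bound}
\end{equation}
In particular $s\,\Delta\E\ge\frac\pi2\sqrt{1-P(s)}$, and the best bound tends to $\pi$ as $P(s)\to0$.}

\medskip\noindent The proof applies to any contraction semigroup, and in that generality the constants are optimal. Equality holds for $\theta>\pi/2$ when $Z^*$ is the left shift on $L^2(0,\infty)$ and $\psi\propto y$. The use of the function $h$ is taken from Kiukas, Ruschhaupt, Schmidt and Werner \cite{KRSW}, who bounded the mean and variance of an absorption time. A bound at fixed $s$ is needed here because the mean age can be infinite, as it is for (\ref{gauss}).

When $W=0$, a classical trajectory with $\E=\bar\E$ accumulates in time $s$ the action $S=|\int p\,dq|=2|\bar\E|s$. Restoring $\hbar$, Theorem 3 becomes
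\begin{equation}
\frac{\Delta(M_P^4)}{|\la M_P^4\ra|}\ge\frac{\pi\hbar}S\sqrt{1-P(s)} .
\label{MP}
\end{equation}
In the flat model the right side is given explicitly by (\ref{fermi}).

\section{Quantum Gravity on a Lattice}

With $\kappa^2=16\pi G_N$, the Hamiltonian constraint of general relativity is
\begin{equation}
{\cal H}_x=\frac{\kappa^2}{\sqrt g}\Big(p^{ij}p_{ij}-\frac12p^2\Big)+\frac{\sqrt g}{\kappa^2}(2\Lambda-R)=0 .
\label{ADM}
\end{equation}
As in \cite{G}, set the shift to zero and replace space by $N_p$ sites. Each has unit coordinate volume and carries all six components of the metric. Write $\sqrt{g_x}=e^{\alpha_x}$, so that the unimodular part of the metric lies in $X=SL(3,{\mathbb R})/SO(3)$. Since $p_\alpha=\frac23p$, the kinetic term $p^{ij}p_{ij}-\frac12p^2$ becomes
\begin{equation}
K_x=\tfrac38\partial_{\alpha_x}^2-\Delta_x ,
\end{equation}
where $\Delta_x$ is the Laplacian on $X$. The $K_x$ are commuting self-adjoint operators. The sites are coupled through a lattice curvature $R_x$, which is a smooth real function of the metric.

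Consider first the splitting of \cite{G}, in which $K_x=\E V_x$, with $V_x=g_x(2\Lambda-R_x)$ and $\E=-\kappa^{-4}$. Assume that the zero set of each $V_x$ has measure zero. Give every site its own lapse $n_x\in{\mathbb R}$, extend $g_\nu$ by zero to negative arguments, and let $\J$ be multiplication by
\begin{equation}
w=\prod_x\big[|V_x|\,g_\nu(s_x)\big]^{1/2},\qquad s_x=n_xV_x .
\end{equation}
With $\delta=\e/N_p$, define
\begin{equation}
T_\e=\J^*\exp\Big[-i\delta\sum_xn_xK_x\Big]\J .
\label{Tlat}
\end{equation}
The exact propagator on the curved space ${\mathbb R}\times X$ here replaces the Gaussian of (\ref{kernel}). If it were approximated by a Gaussian, each lapse integral with $\nu=7/2$ would produce one local square root of the Baierlein-Sharp-Wheeler action \cite{BSW}.

Again $\J$ is an isometry, so $T_\e$ is a contraction. The argument for (\ref{gen}) applies to test functions supported where no $V_x$ vanishes. We have $\nabla_xw=\frac\nu2w\sum_y(1-s_y)\nabla_x\ln|V_y|$, and the $s_y$ are independent. The mean of $s_x(1-s_y)(1-s_{y'})$ is zero for $y\ne y'$, is $1/\nu$ for $y=y'\ne x$, and is $(\nu+2)/\nu^2$ for $y=y'=x$. The generator is therefore
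\begin{equation}
H=\frac1{N_p}\sum_x\frac{{\rm sgn}\,V_x}{|V_x|^{1/2}}\Big[K_x+\frac14(\nabla_x\ln|V_x|)^2+\frac\nu4\sum_y(\nabla_x\ln|V_y|)^2\Big]\frac1{|V_x|^{1/2}} .
\label{Hlat}
\end{equation}
It is symmetric on these test functions, and it contains the ordering terms which were dropped in \cite{G,CG2}.

The products of (\ref{Tlat}) converge after any rotation of the supermetric toward Euclidean signature, however small. For $\xi>0$, replace the exponential by $e^{-\delta A}$, where
\begin{equation}
A=\sum_x\Big[in_xK_x+\xi|n_x|\big(-\tfrac38\partial_{\alpha_x}^2-\Delta_x\big)\Big].
\end{equation}
This is a normal operator with spectrum in the sector $|\im z|\le\xi^{-1}\re z$, so it comes from a closed sectorial form. For such an $A$ and any orthogonal projection $P_0$, the Kato-Simon theorem \cite{Ka} gives strong convergence of $(P_0e^{-\tau A/j}P_0)^j$ to the semigroup of the form restricted to the range of $P_0$. Take $P_0=\J\J^*$, in whose range the vectors $\J\chi$ are dense and have finite form. Then $(T_{\tau/j})^j$ converges to a strongly continuous contraction semigroup.

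I have not been able to remove $\xi$ in this splitting. There is also a physical objection to it. The kernel of (\ref{Tlat}) never connects geometries with different signs of $2\Lambda-R_x$, although classical solutions do.

Both difficulties disappear in Planck units. Let $\Lambda\ne0$, put $\ell^2=\hbar\kappa^2$ and $g_{ij}=\ell^2\gamma_{ij}$, and from now on build $K_x$ and $R_x$ from $\gamma_{ij}$. Multiplied by $\ell\sqrt\gamma/\hbar$, the constraint (\ref{ADM}) becomes
\begin{equation}
K_x-\gamma_xR_x-\E\gamma_x=0,\qquad\E=-32\pi\hbar\Lambda G_N .
\label{planck}
\end{equation}
This has the form (\ref{constraint}) with $V_x=\gamma_x=e^{2\alpha_x}>0$ and $W_x=-\gamma_xR_x$. For each $G_N$ it is the same constraint as before. What has changed is that states with different $G_N$ are superposed at fixed $\gamma_{ij}$ instead of fixed $g_{ij}$. The time is now the four-volume in Planck units, which is the clock of unimodular gravity \cite{HT,U}.

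The rescaling also helps in minisuperspace. For a closed Friedmann universe with $\Lambda>0$ and a scalar of mass $M$, it gives $\E=-\ell^2$, $V=v^2(2\Lambda+\frac12M^2\phi^2)$ and $W\propto-v^{4/3}$. These satisfy (\ref{class}), although the original potential changes sign.

On the lattice, assume as part of the regularization that the $R_x$ are bounded. Any cutoff will do, for instance $R_x\to R_c\tanh(R_x/R_c)$. The analogue of (\ref{T}) is
\begin{equation}
T_\e=\J^*YFY\J,\qquad F=e^{-i\delta\sum_xn_x(K_x-i\eta)},\qquad Y=e^{\frac i2\delta\sum_xs_xR_x}.
\label{Tplanck}
\end{equation}
Put $T_\e^0=\J^*F\J$. This is a tensor product of one-site transfer matrices. Each is that of the flat model of Section 3, up to a constant factor in $K_0$, with $L=-\Delta_x$. The spectrum of this $L$ is purely absolutely continuous and unbounded above \cite{He}. By Theorem 2, the products of $T_\e^0$ converge for $\eta>0$ to a semigroup $e^{-\tau A_\eta}$, and these converge as $\eta\to0$ to a semigroup $e^{-\tau A_0}$. Both limits are strong and locally uniform in $\tau$. In particular $(\lambda+S_\e^0)^{-1}\to(\lambda+A_\eta)^{-1}$, by Chernoff's theorem.

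To include the curvature, write $S_\e=S_\e^0+B_\e$, where
\begin{equation}
B_\e=\e^{-1}\J^*(1-Y)F\J+\e^{-1}\J^*YF(1-Y)\J .
\end{equation}
The $R_x$ are bounded and the $s_x$ have finite moments, so $\e^{-1}(1-Y)\J$ converges in operator norm to $-\frac i{2N_p}\sum_xs_xR_x\J$. The same holds for $Y^*$, with the opposite sign. Also $F$ and $Y$ tend strongly to $1$. Hence $B_\e$ is uniformly bounded and tends strongly to $-i\bar R$, where $\bar R=N_p^{-1}\sum_xR_x$. For $\lambda>\sup\|B_\e\|$, the series
\begin{equation}
(\lambda+S_\e)^{-1}=\sum_{r\ge0}\big[-(\lambda+S_\e^0)^{-1}B_\e\big]^r(\lambda+S_\e^0)^{-1}
\end{equation}
is dominated by a geometric series and converges strongly term by term. Its limit is $(\lambda+A_\eta-i\bar R)^{-1}$. The corresponding series for this resolvent converges in the same way as $\eta\to0$. The theorems of Chernoff and Trotter-Kato now give convergence of the semigroups.

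By (\ref{fermi}), $e^{-\tau A_0}$ is not isometric. Since the term $-i\bar R$ does not change $\re\la\psi,A_0\psi\ra$, the limit is not isometric either. Finally, the action of the generator and its adjoint on products of one-site test functions follows from (\ref{H}) and (\ref{core}), and extends to all test functions by closure. We have shown

\medskip\noindent{\bf Theorem 4.} {\it On any finite lattice with bounded smooth $R_x$, the limit $Z(\tau)=\lim_{\eta\to0}\lim_{j\to\infty}(T_{\tau/j})^j$ of the real-time transfer matrix (\ref{Tplanck}) exists strongly. It is a strongly continuous, non-unitary contraction semigroup, whose Hamiltonian on test functions is}
\begin{equation}
H=\frac1{N_p}\sum_x\Big\{\gamma_x^{-1/2}\big[K_x-\tfrac38(\nu+1)\big]\gamma_x^{-1/2}-R_x\Big\}.
\end{equation}

The unitary extension of Section 3 and Theorem 3 apply without change. Each stationary component is annihilated by the sum over sites of the Wheeler-DeWitt operators (\ref{planck}), ordered as above, with its own value of $G_N$. For $\la G_N\ra>0$, express the time $s$ as a four-volume ${\cal V}=(16\pi\hbar\la G_N\ra)^2s$. Then
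\begin{equation}
\frac{\Delta G_N}{\la G_N\ra}\ge\frac{4\pi^2\hbar\la G_N\ra}{|\Lambda|\,{\cal V}}\sqrt{1-P(s)} .
\label{GN}
\end{equation}
The constant does not depend on $N_p$, on $\nu$, or on the curvature cutoff.

\section{Discussion}

The formal construction of \cite{G,CG2} has been replaced by a limit of bounded operators, taken in real time with the Lorentzian supermetric. The limit exists for the minisuperspace models of Theorem 2 and for the lattice theory of Theorem 4. Its stationary components carry different values of Newton's constant, as proposed in \cite{G}. The earlier claim of unitarity needs correction, however. The norm over configuration space measures the probability that the Universe exists at a given time, and this probability need not be conserved. The conserved norm is that of $\hat\HH$.

The same effect makes the main conclusion of \cite{G} quantitative. {\it If the Universe began, with probability $1-P(s)$, within the last interval $s$, then the dispersion of Newton's constant is at least that given by (\ref{MP}) or (\ref{GN}).} For a Universe of roughly the Hubble size, the right sides are of rough order $10^{-120}$. The bound therefore excludes a sharp value without requiring an observable spread. As in \cite{G}, the spectrum includes both signs of $\E$.

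Three problems remain open. The first is the limit $N_p\to\infty$, together with removal of the curvature cutoff. The second concerns the local Hamiltonian and momentum constraints. In \cite{G} these are imposed in addition to the evolution equation, and I have not shown that they are consistent on the lattice. Imposing them as restrictions on $\psi$ could not weaken (\ref{GN}), which holds for every state in $\HH$. The third is the strictly real-time limit of (\ref{Tlat}), for which only the generator (\ref{Hlat}) and convergence at $\xi>0$ have been established.

\begin{thebibliography}{99}
\bibitem{G} J. Greensite, {\it The dispersion of Newton's constant: a transfer matrix formulation of quantum gravity}, gr-qc/9309010.
\bibitem{CG1} A. Carlini and J. Greensite, {\it Fundamental constants and the problem of time}, gr-qc/9406044.
\bibitem{CG2} A. Carlini and J. Greensite, {\it Square-root actions, metric signature, and the path-integral of quantum gravity}, gr-qc/9502023.
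\bibitem{JSVY} P. Jirou\v sek, K. Shimada, A. Vikman and M. Yamaguchi, {\it Losing the trace to find dynamical Newton or Planck constants}, arXiv:2011.07055.
\bibitem{HT} M. Henneaux and C. Teitelboim, Phys. Lett. B222 (1989) 195.
\bibitem{U} W. G. Unruh, Phys. Rev. D40 (1989) 1048.
\bibitem{AM} N. Afshordi and J. Magueijo, {\it Lower bound on the cosmological constant from the classicality of the early Universe}, arXiv:2209.07914.
\bibitem{DLS} A. Daughton, J. Louko and R. D. Sorkin, {\it Initial conditions and unitarity in unimodular quantum cosmology}, gr-qc/9305016.
\bibitem{GM} S. Gielen and L. Men\'endez-Pidal, {\it Singularity resolution depends on the clock}, arXiv:2005.05357.
\bibitem{GD} M. J. Gotay and J. Demaret, Phys. Rev. D28 (1983) 2402.
\bibitem{Ch} P. R. Chernoff, {\it Product formulas, nonlinear semigroups, and addition of unbounded operators}, Mem. Amer. Math. Soc. 140 (1974).
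\bibitem{NF} B. Sz.-Nagy and C. Foias, {\it Harmonic Analysis of Operators on Hilbert Space} (North-Holland, 1970).
\bibitem{EN} K.-J. Engel and R. Nagel, {\it One-Parameter Semigroups for Linear Evolution Equations} (Springer, 2000).
\bibitem{N} E. Nelson, J. Math. Phys. 5 (1964) 332.
\bibitem{KRSW} J. Kiukas, A. Ruschhaupt, P. O. Schmidt and R. F. Werner, {\it Exact energy-time uncertainty relation for arrival time by absorption}, arXiv:1109.5087.
\bibitem{BSW} R. F. Baierlein, D. H. Sharp and J. A. Wheeler, Phys. Rev. 126 (1962) 1864.
\bibitem{Ka} T. Kato, {\it Trotter's product formula for an arbitrary pair of self-adjoint contraction semigroups}, in {\it Topics in Functional Analysis} (Academic Press, 1978) p. 185, including the addendum on sectorial forms due to B. Simon.
\bibitem{He} S. Helgason, {\it Geometric Analysis on Symmetric Spaces} (Amer. Math. Soc., 1994), Ch. III.
\end{thebibliography}

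\end{document}
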